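\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
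\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pt}{\partial_t}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tal}{\tilde\alpha}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Quasi-incompressible flows with singular potentials]{Singular potentials and the sharp incompressible limit for a quasi-incompressible Navier--Stokes/Cahn--Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76T06, 35D30, 35B25}
\keywords{Navier--Stokes/Cahn--Hilliard, quasi-incompressible, logarithmic potential, weak solutions, incompressible limit, relative energy}

\begin{document}

\begin{abstract}
We consider the quasi-incompressible Navier--Stokes/Cahn--Hilliard system for two viscous fluids of different densities, with the usual gradient energy and a singular potential $F$, on the three-dimensional torus or in a bounded domain with no-slip walls. We construct global weak solutions for all finite energy data and for a class of potentials that includes the logarithmic one. The chemical potential may contain a measure, which is the reaction to the constraint $|\phi|\le1$. This reaction can be taken to be zero if $|F'|^{1/2}$ is not integrable at $\pm1$, which covers $(1-\phi^2)^{-\gamma}$ for all $\gamma\ge1$. For the logarithmic potential there are smooth data for which it cannot vanish. Weak solutions agree with a classical solution as long as one exists. As the density contrast $\alpha$ tends to zero, they converge along subsequences to weak solutions of model H, on arbitrary time intervals and for ill-prepared data. The convergence to a classical solution of model H is of order $\alpha$, and this order is optimal.
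\end{abstract}

\maketitle

\section{Introduction}

This article concerns a diffuse interface model for two viscous incompressible fluids of different densities, written in terms of the mass-averaged velocity. Let $\Omega$ be either $\bbt^3$ or a bounded smooth domain in $\mathbb R^3$. Let $0<T<\infty$ and $Q_T=\Omega\times(0,T)$. The equations in $Q_T$ are
\begin{subequations}\label{model}
\begin{align}
\pt(\rho\bu)+\Div(\rho\bu\otimes\bu)&=\Div S(\phi,\bbd\bu)-\nabla p-\phi\nabla\mu,\label{m1}\\
\Div\bu&=\alpha\Div(m(\phi)\nabla\omega),\label{m2}\\
\pt\phi+\Div(\phi\bu)&=\Div(m(\phi)\nabla\omega),\label{m3}\\
\mu&=F'(\phi)-\Delta\phi,\label{m4}\\
\omega=\mu+\alpha p,\qquad \rho&=1-\alpha\phi,\label{m5}
\end{align}
with the conditions
\begin{equation}\label{m6}
(\bu,\phi)|_{t=0}=(\bu_0,\phi_0),\qquad \bu=0,\quad \partial_n\phi=\partial_n\omega=0\quad\text{on }\partial\Omega .
\end{equation}
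\end{subequations}
On the torus the boundary conditions are void. Here $\bu$ is the velocity, $p$ the pressure, $\phi\in[-1,1]$ the difference of the volume fractions, $\mu$ the chemical potential and $m$ the mobility. The viscous stress is
\[
S(\phi,\bbd\bu)=2\eta(\phi)\big(\bbd\bu-\tfrac13(\Div\bu)\mathbf I\big)+\eta_b(\phi)(\Div\bu)\mathbf I,\qquad \bbd\bu=\tfrac12(\nabla\bu+\nabla\bu^\top).
\]
If $\rho_1>\rho_2$ are the densities of the fluids, then $\alpha=(\rho_1-\rho_2)/(\rho_1+\rho_2)\in(0,1)$. We measure density in units of $(\rho_1+\rho_2)/2$. Another unit, such as $\rho_1$ in \cite{FFHL}, amounts to rescaling $t,\bu,\eta,\eta_b,m$. For $\alpha=0$ the system is model H \cite{HH}.

The main example of a potential is the logarithmic (Flory--Huggins) one,
\begin{equation}\label{log}
F(r)=\frac\vartheta2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big]-\frac{\vartheta_0}2r^2,\qquad 0<\vartheta<\vartheta_0 .
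\end{equation}
Smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}E+D=0$, where
\[
E(\bu,\phi)=\int_\Omega\Big(\frac\rho2|\bu|^2+\frac12|\nabla\phi|^2+F(\phi)\Big),\qquad
D=\int_\Omega\Big(S(\phi,\bbd\bu):\nabla\bu+m(\phi)|\nabla\omega|^2\Big).
\]
Equations \eqref{m2}, \eqref{m3} and \eqref{m5} give
\begin{equation}\label{cont}
\pt\rho+\Div(\rho\bu)=0,\qquad\text{that is,}\qquad \alpha(\pt\phi+\bu\cdot\nabla\phi)=\rho\Div\bu .
\end{equation}

\subsection{Earlier work and present contribution}

Quasi-incompressible diffuse interface models go back to Lowengrub and Truskinovsky \cite{LT}. For the form \eqref{model} see \cite{SYW,SRSBZ,TZAS}. Weak solutions with the logarithmic potential are known for model H \cite{AbelsH} and for the model with volume-averaged velocity \cite{AGG,ADG}. In those systems the energy controls $\nabla\mu$. In \eqref{model} it controls only $\nabla(\mu+\alpha p)$, and $p$ behaves like a time derivative of the velocity.

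Abels \cite{Abels} obtained weak solutions of the Lowengrub--Truskinovsky model with a regular potential and a $q$-Laplacian, $q>3$, in place of $\Delta$. Fei, Fei, Han and Liu \cite{FFHL} treated \eqref{model} on $\bbt^3$ with a regular potential and with $-\Delta$ replaced by $(-\Delta)^s$, $s>\frac32$. In both papers $\phi$ may leave $[-1,1]$. Local strong solutions are constructed in \cite{AbelsS,FFHLs}. Abels, Garcke and Wittmann \cite{AGW} allowed the logarithmic potential in a quasi-stationary version without inertia, under Navier slip conditions.

The closest existence result is due to Fei, Fei, Liu and Wu \cite{FFLW}. They construct weak solutions of \eqref{model} without spatial regularization when $\Omega=\bbt^3$, $S=\rho\bbd\bu$, $m=1$ and $F(r)\gtrsim(1-r^2)^{-\gamma}$ near $\pm1$ with $\gamma\ge\frac32$. They list the logarithmic potential and the sharp range of $\gamma$ as open problems.

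The limit $\alpha\to0$ was justified in \cite{FFHL} for $s>\frac32$ and regular potentials. That result needs well-prepared data, holds on the life span of a strong solution of model H, and bounds the relative energy by $C\alpha$, which gives the rate $\alpha^{1/2}$. Related limits for other models are studied in \cite{FLM,Giorgini}. We know of no earlier result on this limit for \eqref{model} itself.

Here we treat \eqref{model} with no regularization, with general viscosities and mobility, and with no-slip walls. We prove existence for the logarithmic potential, in a formulation with a reaction measure, and we show that the measure cannot be omitted. We lower the exponent in \cite{FFLW} from $\frac32$ to $1$. We also prove the incompressible limit globally in time and obtain the optimal rate $\alpha$.

\subsection{Main results and method}

\begin{assumption}\label{ass}
The coefficients $\eta,\eta_b,m$ belong to $C^1([-1,1])$, with $\eta,m>0$ and $\eta_b\ge0$. The potential is $F(r)=\Phi(r)-\frac\kappa2r^2$, where $\kappa\ge0$, $\Phi\in C^2(-1,1)$ is convex, and $\Phi'(r)\to\pm\infty$ as $r\to\pm1$. The values $\Phi(\pm1)$ are defined as limits and may be infinite.
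\end{assumption}

Write $\bar g$ for the mean of $g$ over $\Omega$ and $(\cdot,\cdot)$ for the $L^2(\Omega)$ product. On the torus, $W^{1,q}_0$ means $W^{1,q}$. We call the data \emph{admissible} if
\[
\bu_0\in L^2(\Omega)^3,\quad \phi_0\in H^1(\Omega),\quad|\phi_0|\le1,\quad F(\phi_0)\in L^1(\Omega),\quad |\bar\phi_0|<1 .
\]
The test functions will be taken from
\[
\cX=L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\qquad
\cW=L^2(0,T;(W^{1,4}_0)^3)\cap H^1(0,T;(L^2)^3).
\]
Let $\cX_0,\cW_0$ be the subspaces of functions vanishing near $t=T$, with the same norms. Recall that $\cX\hookrightarrow C([0,T];L^2)$.

Since $\nabla p+\phi\nabla\mu=\rho\nabla p+\phi\nabla\omega$, we follow \cite{Abels,FFHL} and divide \eqref{m1} by $\rho$. Accordingly we set
\begin{align}
\langle\bff(t),\bw\rangle&=\int_\Omega\Big[\big(\bu\cdot\nabla\bu+\rho^{-1}\phi\nabla\omega\big)\cdot\bw+S(\phi,\bbd\bu):\nabla(\rho^{-1}\bw)\Big],\label{deff}\\
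\cM(\bw)&=\int_0^T\big[\langle\bff,\bw\rangle-(\bu,\pt\bw)\big]\dt-(\bu_0,\bw(0)).\label{defM}
\end{align}
Given $\phi$, a function $\chi\in\cX_0\cap L^\infty(Q_T)$ is called \emph{outward} if there is $\epsilon>0$ such that $\phi\chi\ge0$ a.e.\ on $\{|\phi|>1-\epsilon\}$.

\begin{definition}\label{def}
Let $\alpha\in(0,1)$ and let the data be admissible. A weak solution of \eqref{model} is a quadruple $(\bu,\phi,\omega,p)$ with the following properties.
\begin{enumerate}
\item $\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$, $\phi\in\cX\cap L^\infty(0,T;H^1)$, $\omega\in L^2(0,T;H^1)$ with $\bar\omega=0$, and $p\in\cX_0'$. Moreover $|\phi|<1$ a.e.\ and $F'(\phi)\in L^1(Q_T)$.
\item For all $\bw\in\cW_0$ with $\Div\bw\in\cX_0$,
\begin{equation}\label{w1}
\cM(\bw)=\langle p,\Div\bw\rangle .
\end{equation}
\item $\phi(0)=\phi_0$, and for a.e.\ $t$ and all $\xi\in H^1(\Omega)$,
\begin{align}
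\langle\pt\phi,\xi\rangle&=(\phi\bu-m(\phi)\nabla\omega,\nabla\xi),\label{w2}\\
(\bu-\alpha m(\phi)\nabla\omega,\nabla\xi)&=0.\label{w3}
\end{align}
\item The \emph{reaction} $\lambda$, defined for $\chi\in\cX_0\cap L^\infty(Q_T)$ by
\begin{equation}\label{w4}
\langle\lambda,\chi\rangle=\int_{Q_T}\big(\omega\chi-\nabla\phi\cdot\nabla\chi-F'(\phi)\chi\big)-\alpha\langle p,\chi\rangle,
\end{equation}
satisfies $\langle\lambda,\chi\rangle\ge0$ for every outward $\chi$.
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
E(\bu(t),\phi(t))+\int_0^tD\le E(\bu_0,\phi_0).
\end{equation}
\end{enumerate}
\end{definition}

Thus $\mu=\omega-\alpha p=-\Delta\phi+F'(\phi)+\lambda$. By (4), $\lambda$ annihilates every test function that vanishes on some set $\{|\phi|>1-\epsilon\}$. So it acts only at the pure phases, where it has the sign of $\phi$. It is a finite measure by Lemma \ref{lem:VI}. If $\lambda=0$, then (4) is the usual weak form of \eqref{m4} with $\partial_n\phi=0$.

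Our first result concerns existence.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and let $\alpha\in(0,1)$ and $0<T<\infty$.
\begin{enumerate}
\item[(i)] For all admissible data, \eqref{model} has a weak solution. If $\Omega=\bbt^3$, every weak solution satisfies $\phi\in L^2(0,T;H^2)$.
\item[(ii)] Suppose that
\begin{equation}\label{KO}
\int_{-1}^0|F'(r)|^{1/2}\,\mathrm dr=\int_0^1|F'(r)|^{1/2}\,\mathrm dr=\infty .
\end{equation}
Then for all admissible data there is a weak solution with $\lambda=0$. Its velocity is weakly continuous in $L^2$, with $\bu(0)=\bu_0$. It also satisfies \eqref{m1} in the sense of distributions, with
\begin{equation}\label{kort}
\phi\nabla\mu=\Div(\nabla\phi\otimes\nabla\phi)+\nabla\big(\phi F'(\phi)-F(\phi)+\tfrac12|\nabla\phi|^2-\tfrac12\Delta\phi^2\big).
\end{equation}
If $\Omega=\bbt^3$, then $\mu,p\in L^1(Q_T)$.
\item[(iii)] Suppose that $F(1)<\infty$ or $F(-1)<\infty$, as for \eqref{log}. Then there are smooth admissible data for which every weak solution, on any time interval, has $\lambda\ne0$.
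\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{KO} holds if $\limsup(1-|r|)F(r)>0$ at both end points. Indeed, if $|\Phi'|^{1/2}$ is integrable near $1$, monotonicity gives $\Phi'(r)=o((1-r)^{-2})$, and hence $F(r)=o((1-r)^{-1})$. So (ii) applies whenever $F\gtrsim(1-r^2)^{-\gamma}$ near $\pm1$ with $\gamma\ge1$. The stress $\rho\bbd\bu$ of \cite{FFLW} corresponds to $\eta=\rho/2$ and $\eta_b=\rho/3$.
\end{remark}

\begin{remark}
The logarithmic potential is finite at $\pm1$, so inertia can drive the mixture against the constraint. The proof of (iii) applies to any notion of solution in which $|\phi|\le1$, \eqref{cont} holds, and $\rho\bu$ is weakly continuous at $t=0$. Hence the theorem of \cite{FFLW} cannot hold for \eqref{log} and all finite energy data. The data in (iii) contain a region of pure phase. We do not decide whether $\lambda$ can be nonzero for \eqref{log} when $|\phi_0|<1$ a.e., nor whether (ii) extends to $0<\gamma<1$.
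\end{remark}

Our second result concerns the dependence on $\alpha$. Precise statements are given in Theorems \ref{thm:global} and \ref{thm:stab} and in Corollary \ref{cor}.

\begin{theorem}\label{thm:main2}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] As $\alpha\to0$, weak solutions with bounded initial energy and fixed mean $\bar\phi_0$ converge along a subsequence to a weak solution of model H, on any interval $(0,T)$. The limit has no reaction term.
\item[(ii)] Let $\Phi\in C^3(-1,1)$. A weak solution coincides with a classical solution having the same data, as long as the latter exists with $|\phi|<1$. Its distance in the energy norm from such a solution of model H, with the same data, is $O(\alpha)$. This order is optimal.
\end{enumerate}
\end{theorem}

The proofs rest on three ideas.

First, the Bogovski\u\i{} operator shows that the mean-free part of $p$ is bounded in $\cX_0'$, uniformly in $\alpha$. The order parameter itself is bounded in $\cX$. So \eqref{m4} can be treated as a variational inequality in this duality, and monotonicity gives compactness of $\nabla\phi$. The $L^1$ bound for a singular pressure by the Bogovski\u\i{} operator is taken from \cite{FZ,FFLW}. Duality formulations with a measure-valued reaction were used for constrained equations with inertia by Bonetti, Rocca, Scala and Schimperna \cite{BRSS,SS}.

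Second, as in \cite{Abels}, we write the mean-free pressure as $\pt G+h$. To exclude concentrations one tests with a function $b(\phi)$, as in \cite{FZ,FFLW}. This produces the term $Gb'(\phi)\Div\bu$. The new step is to test with $b(\phi)H'(G)$ instead, which replaces $G$ by a bounded function $H(G)$. The region where $G$ is large is handled by a second choice of $b$ and $H$.

Third, in the relative energy we compare momenta instead of velocities. We choose the comparison momentum so that the pressure of the weak solution cancels exactly, and all remainders are then quadratic. A Bogovski\u\i{} correction of the relative energy was used for the hard-sphere pressure law by Feireisl, Lu and Novotn\'y \cite{FLN}.

\subsection{Outline}
Section \ref{sec:pre} fixes notation and derives two consequences of Definition \ref{def}. Section \ref{sec:app} solves an approximate problem. Theorem \ref{thm:main} is proved in Section \ref{sec:ex}, and Theorem \ref{thm:main2} in Section \ref{sec:lim}. The appendix contains two lemmas on the convex part of the free energy.

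\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $L^qY$ for $L^q(0,T;Y)$. We often abbreviate $S=S(\phi,\bbd\bu)$ and $m=m(\phi)$, and we use the convention $\Div(\mathbf a\otimes\mathbf b)=\mathbf b\cdot\nabla\mathbf a+\mathbf a\Div\mathbf b$. A \emph{cut-off} is a function $\theta\in C^1([0,T])$ with $0\le\theta\le1$ that vanishes near $T$. Compactness in time is obtained from the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon}.

Adding an affine function to $F$ only shifts $p$, $\mu$ and $E$ by constants. After doing so and enlarging $\kappa$, we may assume that $\Phi(0)=\Phi'(0)=0$ and $\Phi''\ge1$. Then $0\le\Phi(r)\le r\Phi'(r)$, and for each $a\in(-1,1)$ there are $c_a,C_a>0$ with
\begin{equation}\label{KNP}
c_a|\Phi'(r)|\le\Phi'(r)(r-a)+C_a,\qquad|r|<1 .
\end{equation}

Let $A=-\Delta$ with Neumann or periodic conditions, so that $D(A)\subset H^2$. Let $V_N$ be the span of its first $N$ eigenfunctions, including the constants, and let $P_N$ be the $L^2$ projection onto $V_N$. The operators $e^{-\tau A}$ and $J_\tau=(I+\tau A)^{-1}$ preserve positivity, constants and means. By Jensen's inequality they do not increase $\int_\Omega\Phi(\psi)$.

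For $\bv\in(H^1_0)^3$, integration by parts gives $2\|\bbd\bv-\frac13(\Div\bv)\mathbf I\|_2^2=\|\nabla\bv\|_2^2+\frac13\|\Div\bv\|_2^2$. Hence
\begin{equation}\label{korn}
(S(\phi,\bbd\bv),\nabla\bv)\ge(\min\eta)\|\nabla\bv\|_2^2 .
\end{equation}

There is a linear operator $\cB$, the Bogovski\u\i{} operator, which vanishes on constants and satisfies, for all $1<q<\infty$,
\begin{equation}\label{bog}
\Div\cB g=g-\bar g,\qquad\|\cB g\|_{W^{1,q}_0}\le C\|g\|_q,\qquad\|\cB g\|_q\le C\|g\|_{(W^{1,q'})'} .
\end{equation}
See \cite{GHH} or \cite[Theorem 10.11]{FN}. On the torus, $\cB g=\nabla\Delta^{-1}(g-\bar g)$. In particular $\cB:\cX_0\to\cW_0$ is bounded.

In the next lemma and in Section \ref{sec:ex}, constants may depend on $\Omega$, $T$, the functions in Assumption \ref{ass}, $\bar\phi_0$, an upper bound for the initial energy, and a number $\alpha_0<1$ with $\alpha\le\alpha_0$.

\begin{lemma}\label{lem:p}
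Every weak solution satisfies $\bar\phi(t)=\bar\phi_0$ and
\begin{equation}\label{bounds}
\|\bu\|_{L^\infty L^2\cap L^2H^1}+\|\phi\|_{L^\infty H^1\cap\cX}+\|\Phi(\phi)\|_{L^\infty L^1}+\|\omega\|_{L^2H^1}+\|\bff\|_{L^2(W^{1,4}_0)'}\le C .
\end{equation}
If $\chi\in\cX_0$ has zero mean for every $t$, then
\begin{equation}\label{pbound}
\langle p,\chi\rangle=\cM(\cB\chi),\qquad|\langle p,\chi\rangle|\le C\|\chi\|_{\cX}.
\end{equation}
\end{lemma}

\begin{proof}
The conservation of the mean and the bounds on $\bu,\phi,\omega$ follow from \eqref{energy}, \eqref{korn}, \eqref{w2} and $\rho\ge1-\alpha_0$. Since $W^{1,4}\hookrightarrow L^\infty$,
\[
\|\bff\|_{(W^{1,4}_0)'}\le C\big(1+\|\bu\|_2+\|\nabla\phi\|_2\big)\|\nabla\bu\|_2+C\|\nabla\omega\|_2 .
\]
For \eqref{pbound}, take $\bw=\cB\chi$ in \eqref{w1}.
\end{proof}

We define the mass of the reaction by $|\lambda|=\sup\langle\lambda,\theta\phi\rangle$, the supremum being taken over nonincreasing cut-offs $\theta$.

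\begin{lemma}\label{lem:VI}
Suppose that (1) of Definition \ref{def} holds. Then (4) is equivalent to the following statement: for all cut-offs $\theta$ and all $\psi\in\cX$ with $|\psi|\le1$ and $\Phi(\psi)\in L^1(Q_T)$,
\begin{equation}\label{VI}
\int_{Q_T}\theta\big[\nabla\phi\cdot\nabla(\phi-\psi)+\Phi(\phi)-\Phi(\psi)\big]\le\int_{Q_T}\theta(\omega+\kappa\phi)(\phi-\psi)-\alpha\langle p,\theta(\phi-\psi)\rangle .
\end{equation}
For a weak solution, $|\lambda|<\infty$ and $|\langle\lambda,\chi\rangle|\le|\lambda|\,\|\chi\|_{L^\infty(Q_T)}$.
\end{lemma}

\begin{proof}
Assume (4). If $\|\psi\|_{L^\infty(Q_T)}<1$, then $\theta(\phi-\psi)$ is outward, and \eqref{VI} follows from $\Phi'(\phi)(\phi-\psi)\ge\Phi(\phi)-\Phi(\psi)$. In general, apply this to $(1-\epsilon)\psi$, use $\Phi((1-\epsilon)\psi)\le\Phi(\psi)$, and let $\epsilon\to0$.

Conversely, assume \eqref{VI}. Let $\chi$ be outward, with some $\epsilon\le\frac12$. Take $\theta=1$ on the time support of $\chi$, and $\psi=\phi-\tau\chi$ with $0<\tau\|\chi\|_{L^\infty}\le\epsilon/2$. Where $|\phi|>1-\epsilon$, the number $\psi$ lies between $0$ and $\phi$. Elsewhere $|\psi|\le1-\epsilon/2$. So $\psi$ is allowed in \eqref{VI}. As $\tau\downarrow0$, the integrable functions $(\Phi(\phi)-\Phi(\psi))/\tau$ increase to $\Phi'(\phi)\chi$. Dividing \eqref{VI} by $\tau$ and using monotone convergence, we get $\langle\lambda,\chi\rangle\ge0$.

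For any $\chi\in\cX_0\cap L^\infty$, take a nonincreasing $\theta$ equal to $1$ on its time support. If $k>\|\chi\|_{L^\infty}$, both functions $k\theta\phi\pm\chi$ are outward. This gives $|\langle\lambda,\chi\rangle|\le k|\lambda|$. Finally, let $a=(1-|\bar\phi_0|)/2$. Then $\theta(\phi-\bar\phi_0)-a\theta\phi$ is outward, so
\[
a\langle\lambda,\theta\phi\rangle\le\langle\lambda,\theta(\phi-\bar\phi_0)\rangle .
\]
The pressure term on the right equals $-\alpha\cM(\theta\cB\phi)$. Since $\|\theta'\|_{L^1}\le1$, the right side is bounded independently of $\theta$.
\end{proof}

\section{Approximate Problem and Galerkin Discretization}\label{sec:app}

Fix $\alpha\in(0,1)$ and $\delta\in(0,1)$, and write $p_0=p-\bar p$. We use the pressure damping of \cite{Abels}, in which \eqref{m2} is replaced by $\Div\bu+\delta p_0=\alpha\Div(m\nabla\omega)$. The potential is left unchanged. We put
\[
\bff_\delta=\bff-\frac{\delta}{2\rho}p_0\bu,
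\]
and define $\cM_\delta$ by \eqref{defM} with $\bff_\delta$ in place of $\bff$.

\begin{theorem}\label{thm:app}
For all admissible data there is $(\bu,\phi,\omega,p)$ satisfying (1) of Definition \ref{def}, \eqref{w2} and $\phi(0)=\phi_0$, such that
\[
p,\ F'(\phi)\in L^2(Q_T),\qquad\phi\in L^2D(A),\qquad\pt\phi\in L^{8/5}L^2,
\]
and
\begin{align}
\cM_\delta(\bw)&=\int_{Q_T}p\Div\bw&&\text{for all }\bw\in\cW_0,\label{a1}\\
(\bu-\alpha m\nabla\omega,\nabla\xi)&=\delta(p_0,\xi)&&\text{for a.e.\ $t$ and all }\xi\in H^1,\label{a2}\\
\omega-\alpha p&=F'(\phi)-\Delta\phi&&\text{a.e.\ in }Q_T,\label{a3}\\
E(\bu(t),\phi(t))+\int_0^t\big(D+\delta\|p_0\|_2^2\big)&\le E(\bu_0,\phi_0)&&\text{for a.e.\ }t.\label{a4}
\end{align}
\end{theorem}

Note that \eqref{w2} and \eqref{a2} imply
\begin{equation}\label{acont}
\pt\rho+\Div(\rho\bu)=-\delta p_0,\qquad\alpha(\pt\phi+\bu\cdot\nabla\phi)=\rho\Div\bu+\delta p_0 .
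\end{equation}

\begin{proof}
\underline{Step 1: the discrete problem.}
By Lemma \ref{lem:A1} there are $N_k\uparrow\infty$ and $\phi_{0,k}\in V_{N_k}$ with mean $\bar\phi_0$ such that $\|\phi_{0,k}\|_\infty<1$, $\phi_{0,k}\to\phi_0$ in $H^1$ and $\int\Phi(\phi_{0,k})\to\int\Phi(\phi_0)$. Choose $\epsilon_k>0$ with $\epsilon_k\to0$ and $\epsilon_k\int(1-\phi_{0,k}^2)^{-4}\to0$, and set
\[
\Phi_k(r)=\Phi(r)+\epsilon_k(1-r^2)^{-4}.
\]
Let $X_N$ be the span of the first $N$ eigenfunctions of the vector Laplacian with Dirichlet or periodic conditions. Let $V_N^0$ consist of the mean-free elements of $V_N$.

With $N=N_k$, we seek $\bu(t)\in X_N$, $\phi(t)\in\bar\phi_0+V_N^0$ and $\omega(t),p_0(t)\in V_N^0$. They should satisfy \eqref{w2} and \eqref{a2} for $\xi\in V_N^0$, together with
\begin{gather}
\Big(\rho\pt\bu+\rho\bu\cdot\nabla\bu+\tfrac12\big(\pt\rho+\Div(\rho\bu)\big)\bu+\rho\nabla p_0+\phi\nabla\omega,\bv\Big)+(S,\nabla\bv)=0,\quad\bv\in X_N,\label{g1}\\
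(\omega-\alpha p_0+\kappa\phi,\xi)=(\nabla\phi,\nabla\xi)+(\Phi_k'(\phi),\xi),\quad\xi\in V_N^0 .\label{g2}
\end{gather}
The initial values are $\phi_{0,k}$ and the $L^2$ projection of $\bu_0$ onto $X_N$.

Equation \eqref{g2} expresses $\omega-\alpha p_0$ in terms of $\phi$. Then \eqref{a2} is a linear system for $p_0$ with the positive definite form $\delta(p_0,\xi)+\alpha^2(m\nabla p_0,\nabla\xi)$. Next \eqref{w2} determines $\pt\phi$, and \eqref{g1} determines $\pt\bu$ because $\rho\ge1-\alpha$. We obtain a locally Lipschitz ordinary differential equation for $(\bu,\phi)$ on the open set $\{\|\phi\|_\infty<1\}$.

Testing \eqref{w2} with $\omega-\alpha p_0$ and \eqref{a2} with $p_0$ gives
\[
(\rho\nabla p_0+\phi\nabla\omega,\bu)=(\pt\phi,\omega-\alpha p_0)+(m\nabla\omega,\nabla\omega)+\delta\|p_0\|_2^2 .
\]
Taking $\bv=\bu$ in \eqref{g1} and $\xi=\pt\phi$ in \eqref{g2}, we therefore get
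\begin{equation}\label{gen}
\frac{\mathrm d}{\mathrm dt}\Big(E(\bu,\phi)+\epsilon_k\int_\Omega(1-\phi^2)^{-4}\Big)+D+\delta\|p_0\|_2^2=0 .
\end{equation}
All norms on $V_N$ are equivalent, so $\|\nabla\phi\|_\infty\le C_k$. Suppose that $1-|\phi(x_0,t)|=d$ at some $x_0\in\overline\Omega$. Then $1-\phi^2\le C_kd$ on $\Omega\cap B_d(x_0)$, a set of measure at least $cd^3$. Hence $\int(1-\phi^2)^{-4}\ge c_k/d$, and \eqref{gen} bounds $d$ from below. So the solution $(\bu_k,\phi_k,\omega_k,p_{0,k})$ exists on $[0,T]$.

\underline{Step 2: compactness.}
In this step the bounds may depend on $\alpha$ and $\delta$, but not on $k$. By \eqref{gen}, $\bu_k$ is bounded in $L^\infty L^2\cap L^2H^1$, $\phi_k$ in $L^\infty H^1$, $\omega_k$ in $L^2H^1$ and $p_{0,k}$ in $L^2(Q_T)$. Since $\Phi_k''\ge0$, the choice $\xi=A\phi_k$ in \eqref{g2} bounds $\phi_k$ in $L^2H^2$.

By the Gagliardo--Nirenberg inequalities and $|\phi_k|\le1$, $\nabla\phi_k$ is bounded in $L^4(Q_T)$ and $\bu_k$ in $L^{8/3}L^4$. Therefore $\Div(\rho_k\bu_k)$ and
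\[
\pt\phi_k=P_{N_k}\big[\alpha^{-1}(\Div\bu_k+\delta p_{0,k})-\Div(\phi_k\bu_k)\big]
\]
are bounded in $L^{8/5}L^2$. Along a subsequence all these quantities converge weakly, and $\phi_k\to\phi$ in $C([0,T];L^2)\cap L^2H^1$ and a.e.

For $\bv\in X_j$ and $N_k\ge j$, \eqref{g1} reads, without the index $k$,
\begin{equation}\label{g3}
\frac{\mathrm d}{\mathrm dt}(\rho\bu,\bv)=\Big(\tfrac12\big(\pt\rho-\Div(\rho\bu)\big)\bu-\rho\bu\cdot\nabla\bu-\phi\nabla\omega,\bv\Big)-(S,\nabla\bv)+(p_0,\Div(\rho\bv)).
\end{equation}
The right side is bounded in $L^{8/5}(0,T)$. By the Arzel\`a--Ascoli theorem, $\rho_k\bu_k\to\rho\bu$ in $C_w([0,T];L^2)$, and hence strongly in $L^2(H^1_0)'$. Thus $\int_{Q_T}\rho_k|\bu_k|^2\to\int_{Q_T}\rho|\bu|^2$. It follows that $\bu_k\to\bu$ in $L^2(Q_T)$, and so in $L^qL^2$ for all $q<\infty$.

\underline{Step 3: the limit.}
These convergences give \eqref{w2} and \eqref{a2}, and hence \eqref{acont} and $\phi\in\cX$. Lower semicontinuity in \eqref{gen} gives \eqref{a4}. Passing to the limit in \eqref{g3} and using \eqref{acont}, we get
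\begin{multline}\label{g4}
\int_{Q_T}\Big[-\rho\bu\cdot\pt\bv+\Big(\rho\bu\cdot\nabla\bu-\big(\pt\rho+\tfrac\delta2p_0\big)\bu+\phi\nabla\omega\Big)\cdot\bv\\
+S:\nabla\bv-p_0\Div(\rho\bv)\Big]=(\rho(\phi_0)\bu_0,\bv(0))
\end{multline}
for $\bv\in C^1_c([0,T);X_j)$. The union of the $X_j$ is dense in $H^2\cap H^1_0$, so \eqref{g4} holds for all $\bv\in C_c^\infty(\Omega\times[0,T))$. By mollification it holds for every bounded $\bv\in L^2H^1\cap W^{1,1}(0,T;L^2)$ with compact support in $\Omega\times[0,T)$. We take $\bv=\bw/\rho$ with $\bw\in C_c^\infty(\Omega\times[0,T))$. The terms containing $\pt\rho$ cancel, and we obtain \eqref{a1} with $p_0$ in place of $p$. It extends to $\cW_0$ by density. The mean of $p$ does not affect \eqref{a1}.

Now let $\psi\in V_j$ with $\bar\psi=\bar\phi_0$ and $\|\psi\|_\infty<1$. Take $\xi=\phi_k-\psi$ in \eqref{g2}. Since $\Phi_k$ is convex and $\Phi_k\ge\Phi$,
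\[
(\nabla\phi_k,\nabla(\phi_k-\psi))+\int_\Omega\big(\Phi(\phi_k)-\Phi_k(\psi)\big)\le(\omega_k-\alpha p_{0,k}+\kappa\phi_k,\phi_k-\psi).
\]
We integrate against a cut-off and let $k\to\infty$, using Fatou's lemma. Letting $\psi$ run through a countable dense set, we find that for a.e.\ $t$ the hypothesis of Lemma \ref{lem:A2} holds with $g=\omega-\alpha p_0+\kappa\phi$. That lemma gives $|\phi|<1$ a.e., $F'(\phi)\in L^2(Q_T)$, and $F'(\phi)-\Delta\phi=\omega-\alpha p_0+c(t)$ with $c\in L^2(0,T)$. Setting $p=p_0-c/\alpha$ gives \eqref{a3}.
\end{proof}

\section{Existence of Weak Solutions: Proof of Theorem \ref{thm:main}}\label{sec:ex}

Until the end of Lemma \ref{lem:tail}, $(\bu,\phi,\omega,p)$ denotes the solution from Theorem \ref{thm:app}. All constants are independent of $\delta$. By \eqref{a4}, the proof of Lemma \ref{lem:p} applies. So \eqref{bounds} holds with $\bff_\delta$ in place of $\bff$, and $\|p_0\|_{L^2(Q_T)}\le C\delta^{-1/2}$. Also \eqref{pbound} holds with $\cM_\delta$ in place of $\cM$.

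Define functions $G$ and $h$ by
\[
(G(t),\chi)=(\bu(t),\cB\chi),\qquad(h(t),\chi)=\langle\bff_\delta(t),\cB\chi\rangle\qquad\text{for }\chi\in L^4(\Omega).
\]
By \eqref{bog} and duality, $\|G\|_{W^{1,q}}\le C\|\bu\|_q$ for $q=2,6$, and $\|h\|_{4/3}\le C\|\bff_\delta\|_{(W^{1,4}_0)'}$. Taking $\bw=\cB\chi$ in \eqref{a1} shows that $p_0=\pt G+h$. In particular $G\in H^1(0,T;L^{4/3})$. Thus \eqref{a3} becomes
\begin{equation}\label{key}
\Phi'(\phi)-\Delta\phi=g+c(t)-\alpha\pt G,\qquad g=\kappa\phi+\omega-\alpha h,\qquad c=-\alpha\bar p=\overline{F'(\phi)},
\end{equation}
where
\begin{equation}\label{Gb}
\sup_{0\le t\le T}\|G(t)\|_{H^1}+\|G\|_{L^2W^{1,6}}+\|g\|_{L^2L^{4/3}}\le C .
\end{equation}
For a.e.\ $x$, both $G(x,\cdot)$ and $\phi(x,\cdot)$ are absolutely continuous. This justifies the integrations by parts in time below.

\begin{lemma}\label{lem:L1}
We have $\|\Phi'(\phi)\|_{L^1(Q_T)}+\|c\|_{L^1(0,T)}\le C$.
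\end{lemma}

\begin{proof}
Multiply \eqref{key} by the mean-free function $\phi-\bar\phi_0$ and integrate. This gives
\[
\int_{Q_T}\Phi'(\phi)(\phi-\bar\phi_0)\le\int_{Q_T}g(\phi-\bar\phi_0)-\alpha\big[(G,\phi-\bar\phi_0)\big]_0^T+\alpha\int_0^T\langle\pt\phi,G\rangle\dt\le C .
\]
Now use \eqref{KNP}.
\end{proof}

The next estimate is the key to part (ii).

\begin{lemma}\label{lem:ren}
Let $b\in C^1([-1,1])$ satisfy $b(0)=0$, $b'\ge0$ and $|b|\le1$. Let $H\in C^2(\mathbb R)$ satisfy $H(0)=0$, $0\le H'\le1$ and $|H''|\le2$. Put
\[
\Sigma(t)=\{x:\ b(\phi)\ne0\text{ and }|H(G)|+H'(G)\ne0\},\qquad\sigma=\sup_{0\le t\le T}|\Sigma(t)| .
\]
Then, with $C$ independent of $b$ and $H$,
\begin{equation}\label{ren}
\int_{Q_T}\Phi'(\phi)b(\phi)H'(G)\le C\sigma^{1/4}+C\|H(G)b'(\phi)\|_{L^2(Q_T)} .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{key} by $b(\phi)H'(G)$ and integrate. The Laplacian produces the term $b'(\phi)H'(G)|\nabla\phi|^2\ge0$, which we drop. So the left side of \eqref{ren} is at most
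\[
\int_{Q_T}b(\phi)\big[(g+c)H'(G)-H''(G)\nabla\phi\cdot\nabla G\big]-\alpha\int_{Q_T}b(\phi)\pt H(G).
\]
We integrate the last term by parts in time, insert \eqref{acont}, and integrate the transport term by parts in space:
\begin{align*}
-\alpha\int_{Q_T}b(\phi)\pt H(G)={}&-\alpha\big[(b(\phi),H(G))\big]_0^T+\int_{Q_T}H(G)b'(\phi)(\rho\Div\bu+\delta p_0)\\
&+\alpha\int_{Q_T}b(\phi)\big[H(G)\Div\bu+H'(G)\bu\cdot\nabla G\big].
\end{align*}
The integral containing $b'$ is bounded by the last term of \eqref{ren}. All other integrands vanish outside $\Sigma(t)$, since $H''=0$ wherever $H'=0$. As $|H(G)|\le|G|$, H\"older's inequality bounds their total by a constant times
\begin{multline*}
\sigma^{1/4}\|g\|_{L^1L^{4/3}}+\sigma\|c\|_{L^1}+\sigma^{5/6}\sup_t\|G\|_6\\
+\sigma^{1/3}\Big(\big(\|\nabla\phi\|_{L^\infty L^2}+\|\bu\|_{L^\infty L^2}\big)\|\nabla G\|_{L^1L^6}+\|G\|_{L^\infty L^6}\|\Div\bu\|_{L^1L^2}\Big).
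\end{multline*}
Since $\sigma\le|\Omega|$, this is at most $C\sigma^{1/4}$ by \eqref{Gb} and Lemma \ref{lem:L1}.
\end{proof}

\begin{lemma}\label{lem:tail}
If \eqref{KO} holds, the functions $\Phi'(\phi)$, $0<\delta<1$, are equi-integrable on $Q_T$.
\end{lemma}

\begin{proof}
Let $M\ge2$. First take $b(r)=r$, with $H'=0$ on $[1-M,M-1]$ and $H'=1$ outside $[-M,M]$. Since $\sup_t\|G\|_6\le C$, we have $\sigma\le CM^{-6}$ and $\|H(G)\|_{L^2(Q_T)}\le CM^{-2}$. Hence
\begin{equation}\label{t1}
\int_{\{|G|>M\}}\Phi'(\phi)\phi\le CM^{-3/2}.
\end{equation}

Next take $H'=1$ on $[-M,M]$ and $H'=0$ outside $[-M-1,M+1]$, so that $|H|\le M+1$. Let $a\in(\frac12,1)$ and $\epsilon>0$. Condition \eqref{KO} also holds for $\Phi'$. So there are $a'\in(a,1)$ and $b\in C^1([-1,1])$ with
\[
b=0\text{ on }[-a,a],\qquad b(r)=\operatorname{sign}r\text{ for }|r|\ge a',\qquad0\le b'\le\epsilon|\Phi'|^{1/2}.
\]
By Fatou's lemma and the continuity of $\phi$ in $L^2$, the bound $\int_\Omega\Phi(\phi(t))\le C$ holds for every $t$. Thus $\sigma\le C/\Phi_a$, where $\Phi_a=\min\{\Phi(a),\Phi(-a)\}$. By Lemma \ref{lem:L1}, $\|H(G)b'(\phi)\|_{L^2(Q_T)}\le CM\epsilon$. The integrand on the left of \eqref{ren} is nonnegative, and it equals $|\Phi'(\phi)|$ where $|\phi|\ge a'$ and $|G|\le M$. Together with \eqref{t1}, this gives
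\[
\int_{\{|\phi|\ge a'\}}|\Phi'(\phi)|\le C\big(M^{-3/2}+\Phi_a^{-1/4}+M\epsilon\big).
\]
Since $|\Phi'|^{1/2}\le1+|\Phi'|$, \eqref{KO} implies $\Phi_a\to\infty$ as $a\to1$. The right side is made arbitrarily small by choosing first $M$, then $a$ and $\epsilon$. As $\Phi'$ is bounded on $[-a',a']$, the lemma follows.
\end{proof}

We turn to the additional regularity on the torus. That capillarity yields such regularity was observed in \cite{FFHL}. In \cite{FFLW} an $H^2$ bound was derived for the solutions constructed there, from the Bresch--Desjardins entropy \cite{BD}. The following argument applies to every weak solution and to general viscosities.

\begin{lemma}\label{lem:H2}
If $\Omega=\bbt^3$, every weak solution of \eqref{model} satisfies $\|\phi\|_{L^2H^2}\le C$.
\end{lemma}

\begin{proof}
Let $\psi=J_\tau\phi$ and $Y^2=\|\Delta\psi\|_2^2+\tau\|\nabla\Delta\psi\|_2^2$. Then $\phi-\psi=-\tau\Delta\psi$ and $(\nabla\phi,\nabla(\phi-\psi))=\tau Y^2$. Let $\theta$ be a nonincreasing cut-off. By \eqref{VI}, Jensen's inequality, and \eqref{w1} with $\bw=\theta\nabla\psi$,
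\begin{equation}\label{h1}
\int_0^T\theta Y^2\dt\le-\int_{Q_T}\theta(\omega+\kappa\phi)\Delta\psi+\alpha\cM(\theta\nabla\psi).
\end{equation}
The operator $J_\tau$ is convolution over $\mathbb R^3$ with $k_\tau(y)=(4\pi\tau|y|)^{-1}e^{-|y|/\sqrt\tau}$. We have $\|k_\tau\|_1=1$, $\|\nabla k_\tau\|_1\le C\tau^{-1/2}$ and $\|\,|y|\nabla k_\tau\|_1\le C$. The DiPerna--Lions commutator \cite{DL}, $R=\bu\cdot\nabla\psi-J_\tau(\bu\cdot\nabla\phi)$, equals
\[
R(x)=\int_{\mathbb R^3}\phi(x-y)\big[\nabla k_\tau(y)\cdot(\bu(x)-\bu(x-y))+k_\tau(y)\Div\bu(x-y)\big]\,\mathrm dy .
\]
So $\|R\|_2\le C\|\nabla\bu\|_2$. By \eqref{cont}, $\alpha\pt\psi=J_\tau(\rho\Div\bu)+\alpha R-\alpha\bu\cdot\nabla\psi$.

Next, $\Div(\bu\cdot\nabla\bu-\bu\Div\bu)=\nabla\bu:\nabla\bu^\top-(\Div\bu)^2$ and $|\psi|\le1$. Hence the inertial terms satisfy
\begin{multline*}
\alpha\big[(\bu\cdot\nabla\bu,\nabla\psi)-(\bu,\pt\nabla\psi)\big]\\
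=\big(\Div\bu,J_\tau(\rho\Div\bu)+\alpha R\big)+\alpha(\bu\cdot\nabla\bu-\bu\Div\bu,\nabla\psi)\le C\|\nabla\bu\|_2^2 .
\end{multline*}
For the viscous term we use $\|\nabla\psi\|_4^2\le C\|\psi\|_\infty\|\Delta\psi\|_2$ and $\|\nabla(\phi-\psi)\|_2\le\sqrt\tau\,Y$. They give
\[
\big\||\nabla\phi||\nabla\psi|\big\|_2\le\|\nabla\psi\|_4^2+\|\nabla(\phi-\psi)\|_2\|\nabla\psi\|_\infty\le CY,
\]
and therefore $|(S,\nabla(\rho^{-1}\nabla\psi))|\le C\|\nabla\bu\|_2Y$. The remaining terms of $\cM(\theta\nabla\psi)$ are bounded by \eqref{bounds}, since $\|\theta'\|_{L^1}\le1$. So \eqref{h1} yields
\[
\int_0^T\theta Y^2\dt\le C+C\int_0^T\theta\big(1+\|\omega\|_2+\|\nabla\bu\|_2\big)Y\dt .
\]
The left side is finite for each $\tau>0$. We absorb $Y$, and then let $\theta\uparrow1$ and $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We now attach the index $\delta$ to the approximate solutions, and let $\delta\to0$ along subsequences.

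\underline{Step 1: compactness.}
By \eqref{pbound} and Lemma \ref{lem:L1}, $p_\delta$ is bounded in $\cX_0'$. Here the mean $\bar p_\delta$ is bounded in $L^1(0,T)$, and we use $\cX\hookrightarrow C([0,T];L^2)$. By \eqref{a3}, for $\bw\in(H^3_0)^3$,
\[
\alpha(p_\delta,\Div\bw)=(\omega_\delta-F'(\phi_\delta),\Div\bw)-(\nabla\phi_\delta,\nabla\Div\bw).
\]
Since $H^2\hookrightarrow L^\infty$, \eqref{a1} and Lemma \ref{lem:L1} show that $\pt\bu_\delta$ is bounded in $L^1H^{-3}$. So we may assume that $\bu_\delta,\phi_\delta,\omega_\delta$ converge weakly(-$*$) in the spaces of \eqref{bounds}, that $p_\delta\rightharpoonup p$ in $\cX_0'$, and that
\[
\bu_\delta\to\bu\text{ in }L^2(Q_T),\qquad\phi_\delta\to\phi\text{ in }C([0,T];L^4)\text{ and a.e.},\qquad\delta p_{0,\delta}\to0\text{ in }L^2(Q_T).
\]
Fatou's lemma and Lemma \ref{lem:L1} give $|\phi|<1$ a.e.\ and $\Phi'(\phi)\in L^1(Q_T)$. Properties (1), (3) and (5) of Definition \ref{def} follow.

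\underline{Step 2: the chemical potential and the momentum equation.}
The function $\phi_\delta-\phi$ is mean-free. By \eqref{bog}, $\cB(\phi_\delta-\phi)\to0$ in $C([0,T];W^{1,4}_0)$ and $\pt\cB(\phi_\delta-\phi)\rightharpoonup0$ in $L^2(Q_T)$. Since $\bu_\delta$ converges strongly and $\bff_\delta$ is bounded, for every cut-off $\theta$
\begin{equation}\label{cc}
\langle p_\delta,\theta(\phi_\delta-\phi)\rangle=\cM_\delta\big(\theta\cB(\phi_\delta-\phi)\big)\to0 .
\end{equation}
By \eqref{a3} and convexity, the approximate solutions satisfy \eqref{VI}. Choose $\psi=\phi$ there. With \eqref{cc} and Fatou's lemma we obtain
\[
\limsup_{\delta\to0}\int_{Q_T}\theta\,\nabla\phi_\delta\cdot\nabla(\phi_\delta-\phi)\le0 .
\]
In view of the bound in $L^\infty H^1$, this means that $\phi_\delta\to\phi$ in $L^2H^1$.

For general $\psi$, \eqref{cc} gives $\langle p_\delta,\theta(\phi_\delta-\psi)\rangle\to\langle p,\theta(\phi-\psi)\rangle$. So \eqref{VI} holds in the limit, and Lemma \ref{lem:VI} gives (4).

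The strong convergence of $\bu_\delta$ and $\nabla\phi_\delta$ in $L^2(Q_T)$ implies $\int\langle\bff_\delta,\bw\rangle\dt\to\int\langle\bff,\bw\rangle\dt$ for smooth $\bw$. By the uniform bound this extends to all $\bw\in\cW_0$. So \eqref{a1} gives (2). Together with Lemma \ref{lem:H2}, this proves (i).

\underline{Step 3: solutions without reaction.}
Consider any weak solution with $\lambda=0$. Take $\bw=\theta(t)\bv(x)$ with $\bv\in C_c^\infty(\Omega)^3$ in \eqref{w1}, and eliminate $p$ by \eqref{w4}. We find that $t\mapsto(\bu(t),\bv)$ has an absolutely continuous representative with initial value $(\bu_0,\bv)$. Hence
\begin{equation}\label{wc}
\lambda=0\quad\Longrightarrow\quad\bu\in C_w([0,T];L^2),\quad\bu(0)=\bu_0 .
\end{equation}

Now assume \eqref{KO}. By Lemma \ref{lem:tail} and Vitali's theorem, $F'(\phi_\delta)\to F'(\phi)$ in $L^1(Q_T)$. Testing \eqref{a3} with $\chi\in\cX_0\cap L^\infty$ and passing to the limit gives $\lambda=0$. On the torus, Lemma \ref{lem:H2} then gives $\mu,p\in L^1(Q_T)$.

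By \eqref{g4}, \eqref{acont} and \eqref{a3}, the approximate solutions satisfy \eqref{m1} in the sense of distributions, with \eqref{kort} and with the additional term $\frac\delta2p_{0,\delta}\bu_\delta$ on the left. This term tends to zero in $L^1(Q_T)$. Since $0\le\Phi(r)\le r\Phi'(r)$, also $F(\phi_\delta)\to F(\phi)$ in $L^1(Q_T)$. So every term converges, and (ii) is proved.

\underline{Step 4: data that force a reaction.}
Let $F(1)<\infty$. Choose a small ball $U\Subset\Omega$, a function $\phi_0\in C_c^\infty(\Omega)$ with $0\le\phi_0\le1$, $\bar\phi_0<1$ and $\phi_0=1$ on $U$, and a field $\bu_0\in C_c^\infty(\Omega)^3$ with $\Div\bu_0=1$ on $U$. These data are admissible.

Suppose that a weak solution has $\lambda=0$. Let $0\le\xi\in C_c^\infty(U)$, $\xi\not\equiv0$. By \eqref{cont} and \eqref{wc}, as $t\downarrow0$,
\[
\frac{\mathrm d}{\mathrm dt}(\rho,\xi)=(\rho\bu,\nabla\xi)\longrightarrow(1-\alpha)(\bu_0,\nabla\xi)=-(1-\alpha)\int_\Omega\xi<0 .
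\]
So $(\rho(t),\xi)<(1-\alpha)\int_\Omega\xi$ for small $t>0$. This contradicts $\rho\ge1-\alpha$. If $F(-1)<\infty$, reverse the signs of $\phi_0$ and $\bu_0$ and use $\rho\le1+\alpha$. This proves (iii).
\end{proof}

\section{Incompressible Limit}\label{sec:lim}

\subsection{The limit system and precise statements}

For $\alpha=0$ we have $\rho=1$ and $\omega=\mu$, and \eqref{model} becomes model H:
\begin{equation}\label{H}
\begin{gathered}
\pt\bu+\bu\cdot\nabla\bu-\Div(2\eta(\phi)\bbd\bu)=-\nabla p-\phi\nabla\mu,\qquad\Div\bu=0,\\
\pt\phi+\bu\cdot\nabla\phi=\Div(m(\phi)\nabla\mu),\qquad\mu=F'(\phi)-\Delta\phi .
\end{gathered}
\end{equation}
Let $\mathbb P$ be the Helmholtz projection. By a weak solution of \eqref{H} we mean a triple with
\[
\bu=\mathbb P\bu\in L^\infty L^2\cap L^2H^1_0,\quad\phi\in\cX\cap L^\infty H^1\cap L^2D(A),\quad\mu\in L^2H^1,\quad F'(\phi)\in L^2(Q_T),
\]
such that $\mu=F'(\phi)-\Delta\phi$ a.e., $\phi(0)=\phi_0$, \eqref{w2} holds with $\omega=\mu$, and $\cM(\bw)=0$ with $\rho=1$ and $\omega=\mu$ for all solenoidal $\bw\in\cW_0$. Assumption \ref{ass} is in force throughout this section.

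\begin{theorem}\label{thm:global}
Let $\alpha_n\to0$, and let $(\bu_n,\phi_n,\omega_n,p_n)$ be weak solutions of \eqref{model} with $\alpha=\alpha_n$. Assume that their data converge weakly in $L^2\times H^1$ to $(\bu_0,\phi_0)$, that the means $\bar\phi_n(0)$ are all equal, and that the initial energies converge to some $E_*<\infty$. Then, along a subsequence,
\[
\bu_n\to\bu\text{ in }L^2(Q_T),\quad\phi_n\to\phi\text{ in }L^2H^1\cap C([0,T];L^2),\quad\nabla\omega_n\rightharpoonup\nabla\mu\text{ in }L^2(Q_T).
\]
Here $(\bu,\phi,\mu)$ is a weak solution of \eqref{H} with data $(\mathbb P\bu_0,\phi_0)$. It satisfies \eqref{energy} with $\alpha=0$ and with $E_*$ on the right.
\end{theorem}

For the rate we compare with a \emph{classical solution} with parameter $\tal\in[0,1)$. By this we mean a solution $(\tu,\tphi,\tom,\tilde p)\in C^2(\overline{Q_T})$ of \eqref{model}, with $\tal$ in place of $\alpha$, such that $\max|\tphi|<1$. We have not tried to minimize this regularity. Put $\trho=1-\tal\tphi$, $\tmu=\tom-\tal\tilde p$ and
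\[
\cE=\|\bu-\tu\|_2^2+\|\phi-\tphi\|_{H^1}^2+\int_\Omega\big(\Phi(\phi)-\Phi(\tphi)-\Phi'(\tphi)(\phi-\tphi)\big).
\]
At $t=0$ this quantity is evaluated at the initial data.

\begin{theorem}\label{thm:stab}
Let $\Phi\in C^3(-1,1)$, $0<\alpha\le\alpha_0<1$ and $0\le\tal\le\alpha_0$. Let $(\bu,\phi,\omega,p)$ be a weak solution with parameter $\alpha$, and let $(\tu,\tphi,\tom,\tilde p)$ be a classical solution with parameter $\tal$. Assume that $\phi$ and $\tphi$ have the same mean. Then
\begin{equation}\label{stab}
\esssup_{0<t<T}\cE(t)+\int_0^T\big(\|\bu-\tu\|_{H^1}^2+\|\nabla(\omega-\tom)\|_2^2\big)\dt+|\lambda|\le C\big(\cE(0)+|\alpha-\tal|^2\big).
\end{equation}
The constant depends only on $\Omega$, $T$, $\alpha_0$, the functions in Assumption \ref{ass}, and the classical solution.
\end{theorem}

\begin{corollary}\label{cor}
Let the assumptions of Theorem \ref{thm:stab} hold.
\begin{enumerate}
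\item[(a)] If $\tal=\alpha$ and the data agree, then $\bu=\tu$, $\phi=\tphi$ and $\lambda=0$.
\item[(b)] If $\tal=0$ and $\cE(0)\le C\alpha^2$, then $|\lambda|\le C\alpha^2$ and
\[
\|\bu-\tu\|_{L^\infty L^2\cap L^2H^1}+\|\phi-\tphi\|_{L^\infty H^1}+\|\nabla(\omega-\tmu)\|_{L^2(Q_T)}\le C\alpha .
\]
If moreover $\nabla\tmu\not\equiv0$, there is $c>0$ such that $\|\bu-\tu\|_{L^2(Q_T)}\ge c\alpha$ for all small $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the lower bound does not follow directly from \eqref{stab}. Take $\xi=\tmu$ in \eqref{w3}. Since $\tu=\mathbb P\tu$,
\[
\int_{Q_T}(\bu-\tu)\cdot\nabla\tmu=\alpha\int_{Q_T}m(\phi)\nabla\omega\cdot\nabla\tmu=\alpha\int_{Q_T}m(\tphi)|\nabla\tmu|^2+O(\alpha^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

The bounds of Lemma \ref{lem:p} are uniform in $n$. We extract weak limits $\bu,\phi,\omega$, with $\phi_n\to\phi$ in $C([0,T];L^2)$ and a.e. By Fatou's lemma, $\Phi(\phi)\in L^\infty L^1$.

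By \eqref{w3},
\[
(I-\mathbb P)\bu_n=\alpha_n(I-\mathbb P)(m(\phi_n)\nabla\omega_n)\to0\quad\text{in }L^2(Q_T).
\]
The fields $\mathbb P\bu_n$ are bounded in $L^2H^1$. By \eqref{w1}, their time derivatives are bounded in $L^2(0,T;Y')$, where $Y$ is the space of solenoidal fields in $W^{1,4}_0$. Hence $\bu_n\to\bu=\mathbb P\bu$ in $L^2(Q_T)$.

We have $\rho_n\to1$ uniformly and $\nabla\rho_n\to0$ in $L^\infty L^2$. So we can pass to the limit in \eqref{w2}, in \eqref{w1} for solenoidal $\bw$, and in \eqref{energy}.

It remains to identify the chemical potential. Let $\psi\in\cX$ have mean $\bar\phi_0$ for every $t$. By \eqref{pbound},
\[
|\alpha_n\langle p_n,\theta(\phi_n-\psi)\rangle|\le C_\theta\,\alpha_n\|\phi_n-\psi\|_\cX\to0 .
\]
Choosing $\psi=\phi$ in \eqref{VI} gives $\phi_n\to\phi$ in $L^2H^1$, as in Step 2 of Section \ref{sec:ex}. Next choose $\psi\in V_j$, independent of time, with $\bar\psi=\bar\phi_0$ and $\|\psi\|_\infty<1$. In the limit we obtain \eqref{VI} without the pressure term. So for a.e.\ $t$ Lemma \ref{lem:A2} applies with $g=\omega+\kappa\phi$. It gives $\phi\in L^2D(A)$, $F'(\phi)\in L^2(Q_T)$, and $F'(\phi)-\Delta\phi=\omega+c(t)$ with $c\in L^2(0,T)$. We set $\mu=\omega+c$. \qed

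\subsection{Proof of Theorem \ref{thm:stab}}

\underline{Step 1: the comparison momentum.}
Put $\varphi=\phi-\tphi$, $\varpi=\omega-\tom$ and $d=1-\max|\tphi|$. Let
\[
K=\frac2d\big(1+\max|\pt\tphi|\big),\qquad\chi=\pt\tphi-K\varphi\in\cX\cap L^\infty(Q_T).
\]
The function $\chi$ is mean-free. Where $|\phi|>1-d/2$ we have $\varphi\operatorname{sign}\phi\ge d/2$, and therefore
\begin{equation}\label{sign}
-\chi\operatorname{sign}\phi\ge1\qquad\text{on }\{|\phi|>1-d/2\}.
\end{equation}
So $\theta(-\chi-\phi)$ is outward for every cut-off $\theta$, and
\begin{equation}\label{lsign}
\langle\lambda,\theta\chi\rangle\le-\langle\lambda,\theta\phi\rangle\le0 .
\end{equation}
Define
\[
\bB=\cB(\alpha\chi-\tal\pt\tphi),\qquad\bW=\trho\tu+\bB,\qquad\bw=\bW/\rho,\qquad\bz=\bu-\bw .
\]
Then $\bW\in\cW$. By \eqref{cont}, $\Div(\trho\tu)=\tal\pt\tphi$ and $\Div(\rho\bu)=\alpha\pt\phi$. Hence
\begin{equation}\label{div}
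\Div\bW=\alpha\chi,\qquad\Div(\rho\bz)=\alpha y,\qquad\text{where }y=\pt\phi-\chi=\pt\varphi+K\varphi .
\end{equation}

Let $e_0=\|\varphi\|_{H^1}+|\alpha-\tal|$ and $e=e_0+\|\bz\|_2$. We have $\alpha\chi-\tal\pt\tphi=(\alpha-\tal)\pt\tphi-\alpha K\varphi$. So \eqref{bog} and $|\varphi|\le2$ give
\begin{equation}\label{e1}
\|\bB\|_{W^{1,6}}+\|\rho-\trho\|_{H^1}\le Ce_0,\qquad\|\bB\|_{W^{1,6}}+\|\bW\|_{W^{1,6}}\le C .
\end{equation}
Now $\bw-\tu=\rho^{-1}((\trho-\rho)\tu+\bB)$. The numerator is $O(1)$ in $L^\infty$ and $O(e_0)$ in $H^1$. Writing $\nabla\rho=\nabla\trho+\nabla(\rho-\trho)$, we find
\begin{equation}\label{e2}
\|\bw-\tu\|_{H^1}\le Ce_0 .
\end{equation}
Subtracting the two Cahn--Hilliard equations gives
\begin{equation}\label{e3}
\langle\pt\varphi,\xi\rangle=(\mathbf j-m(\phi)\nabla\varpi,\nabla\xi),\qquad\mathbf j=\phi\bu-\tphi\tu-(m(\phi)-m(\tphi))\nabla\tom,
\end{equation}
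where $\|\mathbf j\|_2\le Ce$.

The relative energy we use is
\[
\cR=\int_\Omega\Big(\frac\rho2|\bz|^2+\frac12|\nabla\varphi|^2+\Phi(\phi)-\Phi(\tphi)-\Phi'(\tphi)\varphi\Big).
\]
By \eqref{e2} and $\Phi''\ge1$, the quantities $\cR+|\alpha-\tal|^2$ and $\cE+|\alpha-\tal|^2$ are comparable, and both control $e^2$.

\underline{Step 2: the relative energy inequality.}
Let $\tilde E=\int_\Omega(\frac12|\nabla\tphi|^2+F(\tphi))$. Expanding the squares gives
\[
\cR=E(\bu,\phi)-(\bu,\bW)+\int_\Omega\frac{|\bW|^2}{2\rho}-\big[\tilde E+(\tmu,\varphi)\big]+\frac\kappa2\|\varphi\|_2^2 .
\]
Let $\theta$ be a nonincreasing cut-off with $\theta(0)=1$. For a function $\ell$ of time write $[\ell]_\theta=-\int_0^T\theta'\ell\dt-\ell(0)$, where $\ell(0)$ is computed from the initial data. By \eqref{energy}, and by \eqref{w1} with the test function $\theta\bW$,
\begin{align*}
[E]_\theta&\le-\int_0^T\theta\big[(S,\nabla\bu)+(m\nabla\omega,\nabla\omega)\big]\dt,\\
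[(\bu,\bW)]_\theta&=\int_0^T\theta\big[(\bu,\pt\bW)-(\bu\cdot\nabla\bu,\bW)-(S,\nabla\bw)-(\phi\nabla\omega,\bw)\big]\dt+\alpha\langle p,\theta\chi\rangle .
\end{align*}
The other three terms of $\cR$ are absolutely continuous in time. Using $\pt\rho=-\Div(\rho\bu)\in L^2L^{3/2}$ and $\bw\in L^\infty(Q_T)\cap L^\infty H^1_0$, we compute
\begin{gather*}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac{|\bW|^2}{2\rho}=(\bw,\pt\bW)-(\bu\cdot\nabla\bw,\bW),\\
\frac{\mathrm d}{\mathrm dt}\big[\tilde E+(\tmu,\varphi)\big]=(\pt\tmu,\varphi)+\langle\pt\phi,\tmu\rangle,\qquad
\frac{\mathrm d}{\mathrm dt}\frac{\|\varphi\|_2^2}2=\langle\pt\varphi,\varphi\rangle .
\end{gather*}
We also have $(\bu\cdot\nabla\bz,\bW)=-(\bz,\Div(\bW\otimes\bu))$. By \eqref{w2}, $-(m\nabla\omega,\nabla\omega)=\langle\pt\phi,\omega\rangle-(\phi\nabla\omega,\bu)$. Adding up,
\begin{multline}\label{r1}
[\cR]_\theta\le\int_0^T\theta\Big[-(S,\nabla\bz)-\big(\bz,\pt\bW+\Div(\bW\otimes\bu)+\phi\nabla\omega\big)\\
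+\langle\pt\phi,\omega-\tmu\rangle-(\pt\tmu,\varphi)+\kappa\langle\pt\varphi,\varphi\rangle\Big]\dt-\alpha\langle p,\theta\chi\rangle .
\end{multline}

We remove the pressure by means of \eqref{w4}. The equation for $\tmu$ gives
\[
(\tmu,\chi)=(\nabla\tphi,\nabla\chi)+(F'(\tphi),\chi),\qquad
(\pt\tmu,\varphi)=(\nabla\pt\tphi,\nabla\varphi)+(F''(\tphi)\pt\tphi,\varphi).
\]
Therefore
\begin{equation}\label{r2}
-\alpha\langle p,\theta\chi\rangle-\int_0^T\theta(\pt\tmu,\varphi)\dt=\langle\lambda,\theta\chi\rangle+\int_{Q_T}\theta\big[\Gamma-K|\nabla\varphi|^2-(\omega-\tmu)\chi\big],
\end{equation}
where $\Gamma=(F'(\phi)-F'(\tphi))\chi-F''(\tphi)\varphi\,\pt\tphi$.

We claim that $\Gamma\le C\varphi^2$. Where $|\phi|\le1-d/2$, this follows from Taylor's formula and $\chi=\pt\tphi-K\varphi$. Where $|\phi|>1-d/2$, \eqref{sign} gives $(\Phi'(\phi)-\Phi'(\tphi))\chi\le0$. The other terms of $\Gamma$ are bounded, and $|\varphi|\ge d/2$ there. This proves the claim.

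Next, the momentum equation of the classical solution gives
\[
\pt\bW+\Div(\bW\otimes\bu)=\Div\tilde S-\trho\nabla\tilde p-\tphi\nabla\tom+\mathbf Z,
\]
where $\tilde S=S(\tphi,\bbd\tu)$ and
\[
\mathbf Z=\pt\bB+\Div(\bW\otimes(\bu-\tu))+\Div(\bB\otimes\tu).
\]
By \eqref{div}, $(\rho\bz,\nabla\tilde p)=-\alpha\langle y,\tilde p\rangle$. Also $\omega-\tmu=\varpi+\tal\tilde p$. Inserting these identities, \eqref{r2} and \eqref{lsign} into \eqref{r1}, we arrive at
\begin{equation}\label{r3}
[\cR]_\theta+\langle\lambda,\theta\phi\rangle\le\int_0^T\theta\,\big(I_1+I_2+I_3+I_4+C\|\varphi\|_2^2\big)\dt,
\end{equation}
with
\begin{align*}
I_1&=-(S-\tilde S,\nabla\bz),&
I_3&=(\tal-\alpha)\langle y,\tilde p\rangle+\kappa\langle\pt\varphi,\varphi\rangle,\\
I_2&=\langle y,\varpi\rangle,&
I_4&=\big((\trho-\rho)\nabla\tilde p-\phi\nabla\varpi-\varphi\nabla\tom-\mathbf Z,\bz\big).
\end{align*}

\underline{Step 3: remainders and Gr\"onwall's lemma.}
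Write
\[
S-\tilde S=S(\phi,\bbd\bz)+S(\phi,\bbd(\bw-\tu))+\big[S(\phi,\bbd\tu)-\tilde S\big].
\]
By \eqref{korn} and \eqref{e2},
\[
I_1\le-(\min\eta)\|\nabla\bz\|_2^2+Ce\|\nabla\bz\|_2 .
\]
By \eqref{e3}, Poincar\'e's inequality and $\bar\varphi=0$,
\[
I_2\le-(\min m)\|\nabla\varpi\|_2^2+Ce\|\nabla\varpi\|_2,\qquad I_3\le Ce\big(e+\|\nabla\varpi\|_2\big).
\]
We have $\pt\bB=\cB((\alpha-\tal)\pt^2\tphi-\alpha K\pt\varphi)$. So \eqref{bog} and \eqref{e3} give $\|\pt\bB\|_2\le C(e+\|\nabla\varpi\|_2)$. By \eqref{e1} and \eqref{e2}, the other two terms of $\mathbf Z$ have $L^2$ norm at most $C(e+\|\nabla\bz\|_2)$. Hence
\[
I_4\le Ce\big(e+\|\nabla\bz\|_2+\|\nabla\varpi\|_2\big).
\]
Young's inequality turns \eqref{r3} into
\[
-\int_0^T\theta'\cR\dt+\langle\lambda,\theta\phi\rangle+c\int_0^T\theta\big(\|\nabla\bz\|_2^2+\|\nabla\varpi\|_2^2\big)\dt\le\cR(0)+C\int_0^T\theta\big(\cR+|\alpha-\tal|^2\big)\dt .
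\]
All terms on the left are nonnegative. Let $\theta$ tend to the indicator function of $[0,t]$, where $t$ is a Lebesgue point of $\cR$. Gr\"onwall's lemma gives $\cR(t)\le C(\cR(0)+|\alpha-\tal|^2)$ for a.e.\ $t$. We insert this on the right and take the supremum over $\theta$, which bounds the dissipation and $|\lambda|$. By \eqref{e2} and the comparability of $\cR$ and $\cE$ from Step 1, this is \eqref{stab}. \qed

\appendix
\section{Two Lemmas on the Convex Part of the Free Energy}

For $a\in(-1,1)$ let $\mathcal K_a$ be the set of all $\psi\in\bigcup_NV_N$ with $\bar\psi=a$ and $\|\psi\|_\infty<1$.

\begin{lemma}\label{lem:A1}
Let $|\psi|\le1$, $\Phi(\psi)\in L^1(\Omega)$ and $\bar\psi=a\in(-1,1)$. Then there are $\psi_k\in\mathcal K_a$ with $\psi_k\to\psi$ in $L^2$ and $\int\Phi(\psi_k)\to\int\Phi(\psi)$. If $\psi\in H^1$, the convergence holds in $H^1$.
\end{lemma}

\begin{proof}
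The functions $\hat\psi_k=(1-\frac1k)e^{-A/k}\psi+\frac ak$ have mean $a$, satisfy $\|\hat\psi_k\|_\infty<1$, and converge to $\psi$ in the stated norm. By Jensen's inequality and Fatou's lemma, $\int\Phi(\hat\psi_k)\to\int\Phi(\psi)$. As $N\to\infty$, $P_N\hat\psi_k\to\hat\psi_k$ in $H^2\hookrightarrow C(\overline\Omega)$. So we can take $\psi_k=P_{N_k}\hat\psi_k$ with $N_k$ large.
\end{proof}

The next lemma is the characterization of the subgradient due to Abels and Wilke \cite[Theorem 4.3]{AW}. We include a proof because we allow $\Phi(\pm1)=\infty$.

\begin{lemma}\label{lem:A2}
Let $g\in L^2(\Omega)$, and let $\phi\in H^1(\Omega)$ satisfy $|\phi|\le1$, $\Phi(\phi)\in L^1$ and $\bar\phi=a\in(-1,1)$. Suppose that
\begin{equation}\label{sVI}
(\nabla\phi,\nabla(\phi-\psi))+\int_\Omega\big(\Phi(\phi)-\Phi(\psi)\big)\le(g,\phi-\psi)\qquad\text{for all }\psi\in\mathcal K_a .
\end{equation}
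Then $\phi\in D(A)$, $|\phi|<1$ a.e., and $-\Delta\phi+\Phi'(\phi)=g+c$ for some $c\in\mathbb R$. Moreover,
\[
\|\phi\|_{H^2}+\|\Phi'(\phi)\|_2+|c|\le C_a(1+\|g\|_2).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A1}, we may take $\psi=J_\tau\phi$ in \eqref{sVI}. Then $\phi-\psi=\tau A\psi$, $\int\Phi(\psi)\le\int\Phi(\phi)$ and $(\nabla\phi,\nabla(\phi-\psi))\ge\tau\|A\psi\|_2^2$. Hence $\|A\psi\|_2\le\|g\|_2$. Letting $\tau\to0$ gives $\phi\in D(A)$ and $\|A\phi\|_2\le\|g\|_2$.

Put $\zeta=g-A\phi$. By \eqref{sVI} and Lemma \ref{lem:A1}, $\phi$ minimizes $\int(\Phi(\psi)-\zeta\psi)$ among all measurable $\psi$ with $|\psi|\le1$ and $\bar\psi=a$. The map $\Phi':(-1,1)\to\mathbb R$ is a homeomorphism. By dominated convergence, the mean of $\psi_c=(\Phi')^{-1}(\zeta+c)$ is continuous in $c$ and tends to $\pm1$ as $c\to\pm\infty$. Choose $c$ with $\bar\psi_c=a$. At a.e.\ point, $\psi_c$ is the unique minimizer of $r\mapsto\Phi(r)-(\zeta+c)r$ on $[-1,1]$. Therefore $\phi=\psi_c$, that is, $\Phi'(\phi)=\zeta+c$.

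Finally, \eqref{KNP} gives $c_a\|\Phi'(\phi)\|_1\le(\zeta,\phi-a)+C_a|\Omega|$. This bounds $c$, and then $\|\Phi'(\phi)\|_2$.
\end{proof}

\end{document}
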